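# Spanning trees of inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graphons $W$ for which the random graph $\mathbb G(n,W)$ asymptotically almost surely contains all spanning trees of maximum degree at most $\Delta$. The answer does not depend on $\Delta\ge2$: these are the graphons whose samples are asymptotically almost surely Hamiltonian.

We then reveal the edges one at a time and ask when a given such tree appears. If the degrees of $W$ are not bounded away from zero, it is present by the time the minimum degree reaches 2. If in addition it has linearly many leaves, it appears at the very step at which the last isolated vertex disappears. If the degrees of $W$ are bounded away from zero, it appears at density $\Theta(\ln n/n)$.

## 1. Introduction

A graph is connected precisely when it has a spanning tree. This paper asks which spanning trees an inhomogeneous random graph contains, and when they arrive.

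Much is known in the Erdős–Rényi model. If edges are added in random order, then asymptotically almost surely (a.a.s.) the graph becomes connected when its minimum degree reaches 1 [4], and Hamiltonian when it reaches 2 [1, 3]. Both happen at density $(1+o(1))\ln n/n$. Kahn conjectured that any given spanning tree of bounded degree is present at density $O(\ln n/n)$. Montgomery [18] proved this, even for all such trees at once. Earlier, Hefetz, Krivelevich and Szabó [10] had found the sharp threshold for bounded-degree trees with linearly many leaves.

Let $(\Omega,\mu)$ be an atomless standard probability space. A *graphon* is a symmetric measurable function $W:\Omega^2\to[0,1]$. The graph $\mathbb G(n,W)$ has vertex set $[n]$. Its vertices receive independent *types* $x_1,\dots,x_n$ with law $\mu$, and each pair $uv$ then becomes an edge independently with probability $W(x_u,x_v)$. Put
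$$\deg_W(x):=\int_\Omega W(x,y)\,\mathsf d\mu(y),\qquad g_W(\alpha):=\mu\{x:\deg_W(x)\le\alpha\}.$$
Such a graph can be dense and still contain vertices of very small degree, spread over an unbounded number of scales.

Hladký and Viswanathan [11] characterized the graphons for which $\mathbb G(n,W)$ is a.a.s. connected. Garbe, Hladký and Piga [8] did the same for Hamiltonicity. Their paper ends with a discussion of sparser models and of other spanning structures. We take up both directions for trees.

### 1.1. Our results

**Definition 1.** A graphon $W$ is *admissible* if the following hold.

1. $W$ is *connected*: $\int_{A\times(\Omega\setminus A)}W>0$ whenever $0<\mu(A)<1$.
2. $\lim_{\alpha\searrow0}g_W(\alpha)/\alpha=0$.
3. $W$ has no *peninsula*: there are no $a\in(0,\frac12]$ and disjoint sets $A,A'$ with $\mu(A)=a$, $\mu(A')=1-2a$ and $W=0$ almost everywhere on $A\times(A\cup A')$.

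The first two conditions characterize a.a.s. connectivity [11], and all three characterize a.a.s. Hamiltonicity [8]. Our first theorem says that they give much more.

**Theorem 2.** *Suppose that $W$ is a graphon and $\Delta\ge2$. Then $\mathbb G(n,W)$ a.a.s. contains all $n$-vertex trees of maximum degree at most $\Delta$ simultaneously if and only if $W$ is admissible.*

We now turn to the graph process. Give each edge $e$ of $G\sim\mathbb G(n,W)$ an independent uniform *arrival time* $\xi_e\in[0,1]$. Let $G_p$ consist of the edges with $\xi_e\le p$, so that $G_p\sim\mathbb G(n,pW)$. Let $\tau_j$, $\tau_{\rm conn}$ and $\tau(T)$ be the first times at which $G_p$ has minimum degree at least $j$, is connected, and contains $T$, respectively. For every spanning tree $T$ we have $\tau_1\le\tau_{\rm conn}\le\tau(T)$.

**Theorem 3.** *Suppose that $W$ is an admissible graphon, $\Delta\ge2$ and $\lambda>0$. There is a constant $C$ such that the following hold for every sequence of $n$-vertex trees $T_n$ of maximum degree at most $\Delta$.*

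*(a) A.a.s. $\tau(T_n)\le\max\{\tau_2,\,C\ln n/n\}$.*

*(b) If $T_n$ has at least $\lambda n$ leaves, then a.a.s. $\tau(T_n)\le\max\{\tau_1,\,C\ln n/n\}$.*

The essential infimum of the degree function decides which term in the maximum matters.

**Corollary 4.** *Suppose that $W$ and $T_n$ are as in Theorem 3.*

*(a) If $\operatorname{essinf}\deg_W=0$, then a.a.s. $\tau_1\le\tau(T_n)\le\tau_2$. If in addition $T_n$ has at least $\lambda n$ leaves, then a.a.s. $\tau(T_n)=\tau_{\rm conn}=\tau_1$. Both statements also hold in the $W$-edge-incremental process of [11], in which each new edge $uv$ is chosen with probability proportional to $W(x_u,x_v)$.*

*(b) If $\operatorname{essinf}\deg_W>0$, then a.a.s. $\tau(T_n)=\Theta(\ln n/n)$.*

For example, the graphon $x^ty^t$ on $(0,1]^2$ is admissible exactly when $t<1$, and part (a) applies for all $t\in(0,1)$. For $W\equiv1$, part (b) is Kahn's conjecture.

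Vertices of linear degree are handled by a deterministic statement. An $N$-vertex graph $H$ is a *$\nu$-expander*, where $0<\nu\le\frac12$, if
$$e_H(A,A')\ge\nu|A||A'|\quad\text{for all }A,A'\subseteq V(H)\text{ with }|A|+|A'|\ge(1-\nu)N.$$
Here $e_H(A,A')$ counts adjacent ordered pairs, and the sets may overlap. This is a form of the robust expansion of Kühn, Osthus and Treglown [15]. A random injection $\psi$ is *$q$-spread* if $\mathbf P[\psi(t_i)=v_i\text{ for all }i\le k]\le q^k$ for all distinct $t_1,\dots,t_k$ and all $v_1,\dots,v_k$.

**Proposition 5.** *For all $\nu$ and $\Delta$ there is $m$ such that the following holds for large $N$. Suppose that $H$ is a $\nu$-expander on $N$ vertices. Suppose that $T$ is an $N$-vertex forest of maximum degree at most $\Delta$ whose components have at least $m$ vertices each. Give each component a root $t$ and a set $A_t\subseteq V(H)$ of size at least $\nu N$. Then there is a $(25\Delta m/N)$-spread random embedding of $T$ in $H$ which maps every root $t$ into $A_t$.*

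We prove Proposition 5 in Section 2, Theorem 3 in Section 3, and Theorem 2 and Corollary 4 in Section 4.

### 1.2. Comparison with earlier work

For $\Delta=2$, Theorem 2 follows from [8]. We borrow two ideas from that paper: the use of weak limits to exploit the absence of a peninsula, and covering vertices of small degree by trees that grow towards vertices of larger degree. Gacitúa Fuentes, Kiwi and Pavez-Signé [7] proved that a.a.s. $\tau_{\rm conn}=\tau_1$ under the first two conditions of Definition 1. Corollary 4(a) assumes more about $W$, and shows that the spanning tree present at that moment can be prescribed in advance.

Komlós, Sárközy and Szemerédi [14] embedded bounded-degree spanning trees in graphs of minimum degree $(\frac12+o(1))N$. Knox and Treglown [13] proved an embedding theorem for robust expanders of linear minimum degree. Together with Lemma 14 below, it gives Theorem 2 when $\operatorname{essinf}\deg_W>0$. Spread embeddings of trees under a minimum degree condition are due to Pham, Sah, Sawhney and Simkin [19] and to Bastide, Legrand-Duchesne and Müyesser [2]. We know no reference for Proposition 5. Our proof of it combines switching absorbers in the style of [5] with the random clustering of [2, 12].

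The main new work, in Section 3, concerns vertices of small degree. We find private neighbours for them at the hitting time and use these to grow small subtrees of $T$. The subtrees cannot be placed at fixed positions in $T$, because at density $O(\ln n/n)$ two prescribed vertices are typically far apart. We place them at random and show that the edges needed to finish the embedding are still spread.

### 1.3. Notation and tools

We write $|H|$ for the number of vertices of $H$, and $N_H(v)$ for a neighbourhood. In a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, at most $\Delta^{s+1}$ vertices lie within distance $s$ of a given vertex. If an injection is built in stages, each $q$-spread given the earlier ones, then it is $q$-spread.

**Fact 6.** *Suppose that $T$ is a tree of maximum degree at most $\Delta$ and $1\le s\le|T|$ is an integer. Then $V(T)$ can be partitioned into subtrees, each with between $s$ and $2\Delta s$ vertices.*

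Indeed, root $T$ and repeatedly cut off a minimal descendant subtree with at least $s$ vertices. It has at most $\Delta s$ vertices. Merge the remainder with an adjacent part.

Besides Szemerédi's regularity lemma and the local lemma, we use two results.

**Theorem 7** ([16, Lemmas 10.15 and 10.16]). *With probability at least $1-\exp(-m/(2\log m))$, the cut distance between $\mathbb G(m,W)$ and $W$ is $O(1/\sqrt{\log m})$. The same holds for a graph $H$ and its subgraph induced by a uniformly random $m$-set.*

**Theorem 8** (Frankston, Kahn, Narayanan and Park [6]). *There is an absolute constant $K_0$ with the following property. Suppose that $\mathcal E$ is a random subset of a finite set $X$, with $|\mathcal E|\le n$ and $\mathbf P[S\subseteq\mathcal E]\le q^{|S|}$ for all $S\subseteq X$. Keep the elements of $X$ independently, each with probability at least $K_0q\ln n$. Then the kept set contains a possible value of $\mathcal E$ with probability tending to 1 as $n\to\infty$.*

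## 2. Proof of Proposition 5

### 2.1. Properties of expanders

Let $H$ be a $\nu$-expander on $N$ vertices. Taking $A=\{v\}$ and $A'=V(H)\setminus N_H(v)$ shows that $\delta(H)\ge\nu N$. Deleting at most $\nu N/2$ vertices leaves a $\nu/2$-expander, since $(1-\nu/2)^2\ge1-\nu$. Write $L(\nu):=\lceil1/\nu\rceil$.

**Lemma 9.** *Suppose that $Z_0\subseteq V(H)$ is nonempty. Let $Z_{i+1}$ be the set of vertices with at least $\nu|Z_i|$ neighbours in $Z_i$. Then $|Z_{i+1}|\ge\min\{N,|Z_i|+\nu N\}$, so $Z_i=V(H)$ for $i\ge L(\nu)$. In particular, any two vertices are joined by at least $(\nu^2N)^{\ell-1}$ walks of each length $\ell\ge L(\nu)$.*

*Proof.* If $A':=V(H)\setminus Z_{i+1}$ is nonempty, then $e_H(Z_i,A')<\nu|Z_i||A'|$, and so $|Z_i|+|A'|<(1-\nu)N$. This is the first claim. For the last one, take $Z_0=\{u\}$ and walk down from $Z_\ell=V(H)$. Each step but the final one has at least $\nu^2N$ options. ∎

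**Lemma 10.** *Suppose that $m\le N$ is large in terms of $\nu$. Let $S\subseteq V(H)$ be a uniformly random $m$-set, possibly conditioned to contain a given vertex. Then $H[S]$ is a $\nu/8$-expander with probability at least $1-m^{-4}$.*

*Proof.* The conditioning can be realized by exchanging at most one vertex, which changes the cut distance by at most $2/m$. So Theorem 7 and Hoeffding's inequality show that, with the required probability, $\delta(H[S])\ge\nu m/2$ and $H[S]$ is at cut distance less than $\nu^3/100$ from $H$.

Let $A,A'\subseteq S$ satisfy $|A|\le|A'|$ and $|A|+|A'|\ge(1-\nu/8)m$. If $|A|\le\nu m/8$, then each vertex of $A$ has at least $\nu m/4$ neighbours in $A'$, which suffices.

Otherwise, the cut distance provides $a,a':V(H)\to[0,1]$ with averages $|A|/m$ and $|A'|/m$ such that
$$\frac{e_H(A,A')}{m^2}\ge\frac1{N^2}\sum_{(u,v):\,uv\in E(H)}a(u)a'(v)-\frac{\nu^3}{100}.$$
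The function $a$ is a convex combination of indicators of sets of size at least $\sum_v a(v)-1$, and likewise for $a'$. Applying expansion to each pair of these sets gives
$$e_H(A,A')\ge\nu|A||A'|-\nu^3m^2/100\ge\nu|A||A'|/8.\qquad∎$$

**Lemma 11.** *Let $L=L(\nu)$ and $c(\nu):=\nu^{2L}/(4L)$, and let $N$ be large. Suppose that $H$ is a subgraph of $G$ and that $T$ is a tree with at most $c(\nu)N$ vertices. Suppose that $F\subseteq V(T)$ and that the components of $T[F]$ are at pairwise distance at least $2L+2$. Let $\phi$ be an embedding of $T[F]$ in $G$ which maps every vertex with a neighbour outside $F$ into $V(H)$. Then $\phi$ has a random extension to $T$ which maps $V(T)\setminus F$ into $V(H)$ and is $1/(c(\nu)N)$-spread there.*

*Proof.* Write $c=c(\nu)$. Root $T$ in $F$. If $F=\emptyset$, map an arbitrary root to a uniformly random vertex of $H$.

For each component of $T[F]$ not containing the root, consider the path formed by the $L$ vertices directly above its top vertex. These paths avoid $F$ and are disjoint.

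Embed from the top down. On reaching one of the paths, embed all of it as a uniformly random path of unused vertices of $H$ between the two required ends. By Lemma 9 there are at least
$$\nu^{2L}N^L-LcN^L-L^2N^{L-1}\ge cN^L$$
options. Map every other vertex to a uniformly random unused $H$-neighbour of the image of its parent. Here there are at least $cN$ options. Each stage is $1/(cN)$-spread. ∎

### 2.2. Rooted spanning trees

**Lemma 12.** *Suppose that $\nu,\varepsilon,\Delta,J$ are given and that $H$ is a $\nu$-expander on $N$ vertices, with $N$ large. Let $T$ be a tree of maximum degree at most $\Delta$ with at most $(1-\varepsilon)N$ vertices. Let $T_0$ be a subtree with at most $\nu N/4$ vertices from which at most $J$ edges leave. Then every embedding $\phi$ of $T_0$ in $H$ extends to $T$.*

*Proof.* Assume $\varepsilon\le\nu/4$. A random choice and Lemma 10 give a set $R$ of $\lfloor\varepsilon N/4\rfloor$ vertices outside $\phi(T_0)$ such that $H[R]$ is a $\nu/16$-expander and every vertex of $H$ has at least $\nu|R|/2$ neighbours in $R$. The graph $H':=H-\phi(T_0)-R$ is a $\nu/2$-expander.

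Choose $\varepsilon'\ll d\ll\varepsilon,\nu$. Take an $\varepsilon'$-regular partition of $H'$ with a bounded number $M\ge1/\varepsilon'$ of equal clusters. Form a bipartite graph on two copies of $[M]$ whose edges are the regular pairs of density at least $d$.

This graph has a matching of size at least $(1-\varepsilon/8)M$. Otherwise, König's theorem gives index sets $I,I'$ with no edge between them and $|I|+|I'|>(1+\varepsilon/8)M$. The corresponding unions $A,A'$ satisfy $|A|+|A'|\ge|H'|$ and $|A|,|A'|\ge\varepsilon N/20$. But $e_H(A,A')\le(d+3\varepsilon')N^2$, contrary to expansion.

Halving the clusters, we get disjoint pairs $(X_i,Y_i)$ of sets of a common size $s=\Omega(N)$. They cover all but $\varepsilon N/4$ vertices of $H'$. Subsets of $X_i$ and $Y_i$ of size at least $\varepsilon s/4$ span density at least $d/2$.

By Fact 6, we can cut $T-T_0$ into a bounded number of subtrees, each with at most $s':=d\varepsilon s/32$ vertices. We embed them in order of distance from $T_0$. We maintain that the numbers of unused vertices in $X_i$ and $Y_i$ differ by at most $s'$, and that only $O(1)$ vertices of $R$ are used.

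Let $P$ be the next subtree. At least $\varepsilon N/2$ vertices of the pairs are unused, so some pair has at least $\varepsilon s/4$ unused vertices on each side. These span a nonempty subgraph $(X,Y)$ of minimum degree at least $2s'$. By double counting, the set $Z_0$ of vertices of $R$ with at least $\nu|X|/4$ neighbours in $X$ has size at least $\nu|R|/4$.Apply Lemma 9 to $Z_0$ in $H[R]$, with $L=L(\nu/16)$. For $0\le i\le L$, map the vertices at depth $i$ of $P$ into $Z_{L-i}$. Then map those at depth $L+1$ into $X$. These are $O(1)$ vertices, each with $\Omega(N)$ options. Embed the rest of $P$ greedily in $(X,Y)$.

The roles of $X$ and $Y$ can be exchanged. So we can send the larger colour class of the part of $P$ below depth $L$ to the side with more unused vertices. This maintains the balance. ∎

**Lemma 13.** *Suppose that $H$ is a $\nu$-expander on $N$ vertices, with $N$ large in terms of $\nu$ and $\Delta$. Let $T$ be an $N$-vertex tree of maximum degree at most $\Delta$. For all $t_0\in V(T)$ and $v_0\in V(H)$, some embedding of $T$ in $H$ maps $t_0$ to $v_0$.*

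*Proof.* Put $L=L(\nu)$, $\ell=L(\Delta+1)$ and $\beta=\nu^{4L\Delta}/2$. Choose $\gamma\ll\eta\ll\nu,1/\Delta$.

A *$(v,u)$-switch* is a tuple $(Y_1,c_1,\dots,Y_L,c_L)$ of $\ell$ distinct vertices such that, with $c_0:=v$, each $Y_i$ is a $\Delta$-tuple of common neighbours of $c_{i-1}$ and $c_i$, and $c_L\in N_H(u)$. By Lemma 9,
$$\sum_{c_1,\dots,c_L:\ c_L\in N_H(u)}\ \prod_{i=1}^L|N_H(c_{i-1})\cap N_H(c_i)|\ge\nu^{4L}N^{2L}.$$
Jensen's inequality then gives at least $(2\beta-o(1))N^\ell$ switches for each pair $(v,u)$.

Choose $\lfloor\gamma N\rfloor$ disjoint $\ell$-tuples avoiding $v_0$, one at a time and uniformly at random. Given the past, each is a $(v,u)$-switch with probability at least $2\beta-\ell^2\gamma-o(1)\ge\beta$. By Chernoff's bound, some outcome contains at least $\beta\gamma N/2$ switches for every pair. Fix it, and discard the tuples that are not a switch for any pair. This leaves at most $L\gamma N$ disjoint stars $(c_i,Y_i)$.

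By Fact 6, there is a subtree $T_0\ni t_0$ with between $\eta N$ and $3\Delta\eta N$ vertices from which at most $1/\eta$ edges leave. For each star, greedily choose a *centre* in $T_0$ at distance at least $2L+4$ from the other centres, from $t_0$, and from $T-T_0$. Map the centre to $c_i$ and its neighbours into $Y_i$. Map $t_0$ to $v_0$. Extend to $T_0$ by Lemma 11, and then to a subtree with $N-\lceil\beta\gamma N/4\rceil$ vertices by Lemma 12.

Add the remaining vertices one at a time, each as a leaf $t$. Let $u$ be the image of the parent of $t$, and let $v$ be an unused vertex of $H$. Take a $(v,u)$-switch from our family that has not yet been applied. For each $i$, move the centre at $c_i$ to $c_{i-1}$. Then put $t$ at $c_L$. Only centres ever move, and all their neighbours stay in the sets $Y_i$. So the result is again an embedding. ∎

### 2.3. Making the embedding spread

We now prove Proposition 5. Let $m$ be large. Partition $T$ into subtrees, called *pieces*, with between $m$ and $2\Delta m$ vertices. Let $\sigma:V(T)\to V(H)$ be a uniformly random bijection. Consider the following tests.

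- For each piece $P$: the graph $H[\sigma(P)]$ is a $\nu/8$-expander, and $\sigma(P)$ meets $A_t$ if $P$ contains a root $t$.
- For each piece $P$ with parent piece $P'$: every vertex of $\sigma(P')$ has a neighbour in $\sigma(P)$.

A test involves at most $4\Delta m$ vertices of $T$. By Lemma 10 and $\delta(H)\ge\nu N$, it fails with probability at most $m^{-3}$, even given the image of any one of these vertices. Each vertex of $T$ is involved in at most $2+2\Delta^2m$ tests.

A *canonical event* prescribes $\sigma$ on a set, its domain. Write the failure of each test as a disjoint union of canonical events on the vertices involved, and call these events *bad*. Put $\varepsilon:=(2+2\Delta^2m)m^{-3}$. The bad events whose domain contains a given vertex have total probability at most $\varepsilon$. So do those whose range contains a given vertex $v$, as is seen by conditioning on $\sigma^{-1}(v)$.

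Write $\mathcal A\sim\mathcal B$ if two canonical events have intersecting domains or ranges. Lu and Székely [17] showed that conditioning on the failure of canonical events $\mathcal B\not\sim\mathcal A$ does not increase the probability of $\mathcal A$. For bad $\mathcal A$ we have $\sum_{\mathcal B\sim\mathcal A}\mathbf P[\mathcal B]\le8\Delta m\varepsilon\le\frac14$, where the sum is over bad events. So the lopsided local lemma applies with weights $2\mathbf P[\mathcal B]$.

In particular, all tests are passed with positive probability. Moreover, conditioning first on the bad events $\mathcal B\not\sim\mathcal A$, as in [9], shows that every canonical event $\mathcal A$ with domain of size $k$ satisfies
$$\mathbf P[\mathcal A\mid\text{no bad event}]\le\mathbf P[\mathcal A]\prod_{\mathcal B\sim\mathcal A}(1-2\mathbf P[\mathcal B])^{-1}\le\frac{\mathbf P[\mathcal A]}{(1-2\varepsilon)^{2k}}\le\Big(\frac{4e}N\Big)^k.$$

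Condition on no bad event, and embed the pieces from the top down. The tests provide an image in $\sigma(P)$ for the top vertex of $P$. Lemma 13 then embeds $P$ onto $\sigma(P)$. A vertex $t$ can be mapped to $v$ only if $\sigma^{-1}(v)$ lies in the piece of $t$. Hence the embedding is $(2\Delta m\cdot4e/N)$-spread. ∎

## 3. Proof of Theorem 3

Let $W$ be admissible, let $G\sim\mathbb G(n,W)$, and write $D_v:=\deg_G(v)$. We treat both parts together. Let $j\in\{1,2\}$, and assume that the tree has at least $\lambda n$ vertices of degree at most $j$. For $j=2$ every tree qualifies with $\lambda=\frac12$.

We use only the following about the arrival times. Given $G$ and the types, they are independent, have continuous distributions, and satisfy
$$p\le\mathbf P[\xi_e\le p]\le2p\qquad(0\le p\le1).\tag{1}$$

### 3.1. Typical properties of $G$

**Lemma 14.** *(a) For every $\varepsilon>0$ there is $\alpha(\varepsilon)\in(0,\frac12]$ such that a.a.s. $|\{v:D_v\le t\}|\le\varepsilon t$ for all $t\in[0,\alpha(\varepsilon)n]$. In particular, $\delta(G)\to\infty$ in probability.*

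*(b) There is $\rho\in(0,\frac18]$ such that for every $\alpha>0$ there is $\nu(\alpha)\in(0,\alpha/8]$ for which the following holds a.a.s. Suppose that $|X|\le\rho n$, and that every $v\notin X$ has $D_v>\alpha n$ and at least $D_v/2$ neighbours outside $X$. Then $G-X$ is a $\nu(\alpha)$-expander.*

*Proof.* (a) By Chernoff's bound, the expected number of vertices with $D_v<n\deg_W(x_v)/2$ is at most
$$n\int_\Omega e^{-n\deg_W/10}\,\mathsf d\mu=\int_0^\infty n\,g_W(10s/n)\,e^{-s}\,\mathsf ds.$$
This tends to 0 by dominated convergence.

Let $N(t)$ count the vertices with $\deg_W(x_v)\le t/n$. It is binomial with mean $ng_W(t/n)$. For any fixed $t_0$, a.a.s. $N(t_0)=0$. Choose $\alpha'\le1$ such that $g_W(a)\le\varepsilon a/8$ for $a\le\alpha'$. For $t=2^it_0\le\alpha'n$ we have $\mathbf P[N(t)>\varepsilon t/4]\le e^{-\varepsilon t/24}$, and the sum over $i$ is small when $t_0$ is large. So a.a.s. $N(t)\le\varepsilon t/2$ for all $t\le\alpha'n/2$. Take $\alpha(\varepsilon):=\alpha'/4$.

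(b) Put $\theta:=\alpha(1/16)/8$. We claim that for some $\nu_*>0$ we have $\int_{A\times A'}W\ge\nu_*$ whenever $\mu(A),\mu(A')\ge\theta$ and $\mu(A)+\mu(A')\ge1-\nu_*$.

If not, take counterexamples with $\nu_*\to0$ and pass to weak $L^2$-limits $a,a'$ of their indicators. The integral operator of $W$ is compact, so $\iint a(x)a'(y)W(x,y)=0$. The sets $A=\{a>0\}$ and $A'=\{a'>0\}$ have positive measures with sum at least 1, and $W=0$ almost everywhere on $A\times A'$.

If $I:=A\cap A'$ is null, then $W$ is disconnected. Otherwise $W$ vanishes on $I\times(A\cup A')$, and $\mu(A\cup A')\ge1-\mu(I)$. Passing to subsets gives a peninsula with parameter $\min\{\mu(I),\frac12\}$. This proves the claim.

Put $\nu_0:=\min\{\nu_*/2,\frac14\}$. By Theorem 7, a.a.s. $e_G(A,A')\ge\nu_0n^2$ whenever $|A|,|A'|\ge\theta n$ and $|A|+|A'|\ge(1-\nu_0)n$. Set $\rho:=\nu_0/2$ and $\nu=\nu(\alpha):=\min\{\nu_0/2,\alpha/8\}$.

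Let $A,A'$ avoid $X$, with $|A|\le|A'|$ and $|A|+|A'|\ge(1-\nu)(n-|X|)$. If $|A|\ge\theta n$, we are done. Otherwise, (a) with $\varepsilon=1/16$ shows that at least half of the vertices of $A$ have $D_v>8|A|$. At most $|A|+\alpha n/8$ vertices lie outside $X\cup A'$. So each such $v$ has at least
$$D_v/2-|A|-\alpha n/8\ge D_v/4\ge\alpha n/4$$
neighbours in $A'$. Hence $e_G(A,A')\ge\alpha n|A|/8\ge\nu|A||A'|$. ∎

We now fix the constants. Take $\rho$ from Lemma 14(b), and put
$$Q:=2\Delta^4,\quad K:=Q+\Delta-1,\quad\Lambda:=\Delta^3,\quad\varepsilon:=\min\Big\{\frac\rho{20\Delta\Lambda},\frac1{200(K+4)}\Big\},$$
$$\alpha_1:=\alpha(\varepsilon),\quad\nu_1:=\nu(\alpha_1)/8,\quad L:=L(\nu_1),\quad\eta:=\frac{c(\nu_1)\rho}{6\Delta}.$$
Choose $r\in\mathbb N$ such that
$$2Q^2\Delta^{2L+3-r}\le\lambda\eta/4,\tag{2}$$
and put $\alpha_0:=\alpha_1\Lambda^{-r}$. Write $B_\alpha:=\{v:D_v\le\alpha n\}$ and $B:=B_{\alpha_0}$.

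From now on, the types and $G$ are fixed. We assume that $G$ satisfies Lemma 14(a) for $\varepsilon$, satisfies Lemma 14(b) for $\alpha_0$ and $\alpha_1$, and has $\delta(G)\to\infty$. In particular,
$$|B_\alpha|\le\varepsilon\alpha n\qquad(\alpha\le\alpha_1).\tag{3}$$

By (3) and Lemma 14(b), $G-B_{\alpha_1}$ is a $\nu(\alpha_1)$-expander. Select each vertex independently with probability $\rho$. Chernoff's bound and Lemma 10 show that we can fix a set $R$ with the following properties.

- Every $v\notin B$ has between $\rho D_v/2$ and $2\rho D_v$ neighbours in $R$.
- $H_1:=G[R\setminus B_{\alpha_1}]$ is a $\nu_1$-expander with at least $\rho n/2$ vertices.

### 3.2. Private neighbours at the hitting time

The vertices of $B$ will be covered using the following structure.

**Definition 15.** An *anchoring* consists of pairwise disjoint sets $\Gamma(v)\subseteq N_G(v)$ for $v\in B$, and a *height* $h:[n]\to\mathbb N_0$ vanishing outside $B$. The elements of $\Gamma(v)$ are the *children* of $v$. We require that:

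- **(A1)** $h(u)<h(v)$ whenever $u\in\Gamma(v)$;
- **(A2)** $j\le|\Gamma(v)|\le\Delta$, and $|\Gamma(v)|=\Delta$ if $v$ is itself a child;
- **(A3)** $\sum_{v\in B}\Delta^{4h(v)}\le2Q^2|B|$.

The *anchoring edges* are those joining a vertex to its children.

**Lemma 16.** *There is a rule, depending only on the arrival times of the edges meeting $B$, which a.a.s. produces an anchoring all of whose edges lie in $G_{\tau_j}$.*

*Proof.* Order $B=\{v_1,v_2,\dots\}$ by nondecreasing degree. By Lemma 14(a), $i\le\varepsilon D_{v_i}$. Thus for every fixed $s>1$,
$$\sum_{v\in B}D_v^{-s}=O\big(\delta(G)^{1-s}\big)=o(1).\tag{4}$$

*A time just before $\tau_1$.* Let $q_v(p)$ be the probability that $v$ is isolated in $G_p$. Put $\omega:=\ln\delta(G)$, and choose $p_0$ with $\sum_{v\in[n]}q_v(p_0)=\omega$. Since $q_v(p)\le e^{-pD_v}$, (4) shows that $p_0\to0$.

Two distinct vertices $u,v$ are both isolated at time $p_0$ with probability at most $q_u(p_0)q_v(p_0)/(1-2p_0)$. Chebyshev's inequality gives
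$$\mathbf P[\tau_1\le p_0]\le\frac1\omega+\frac{2p_0}{1-2p_0}=o(1).\tag{5}$$

*A greedy choice.* Process $v=v_1,v_2,\dots$ in turn. A neighbour of $v_i$ is *available* if it lies outside $\{v_1,\dots,v_i\}$ and outside $\Gamma'(v_1),\dots,\Gamma'(v_{i-1})$. Let $\Gamma'(v)$ consist of the $K+3$ available neighbours whose edges to $v$ arrive first. At most $(K+4)i\le D_v/200$ neighbours are unavailable. The edges to the available ones have not been inspected earlier.

Call $v$ *strong* if all $K+3$ chosen edges arrive by time $p_0$, and *weak* otherwise.

A sum $Z$ of independent indicators satisfies
$$\mathbf P[Z<K+3]\le100^{K+3}\,\mathbf E[100^{-Z}]\le100^{K+3}e^{-0.99\,\mathbf EZ}.\tag{6}$$
Let $m_v$ be the expected degree of $v$ at time $p_0$. Condition on the earlier steps and on the times of any six edges. By (1), the uninspected edges to available neighbours still contribute at least $0.98m_v$ to this expectation. Also $q_v(p_0)\ge e^{-1.05m_v}$, because $p_0\to0$. So the conditional probability that $v$ is weak is at most
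$$w_v:=100^{K+3}q_v(p_0)^{0.9}.$$
Consequently, given the times of any six edges, all vertices of a set $U\subseteq B$ are weak with probability at most $\prod_{v\in U}w_v$. Hölder's inequality and (4) give, for large $n$,
$$\sum_{v\in B}w_vD_v^{-0.3}=O\big(\omega^{0.9}\delta(G)^{-0.2}\big)=o(1),\qquad\sum_{u\in N_G(v)\cap B}w_u=O\big(\omega^{0.9}D_v^{0.1}\big)\le D_v^{0.2}.\tag{7}$$

*Weak vertices rarely interfere.* For $v\in B$, let $N^*(v)$ be the set of neighbours $u$ with $\xi_{uv}\le D_v^{-0.9}$. By (6) and (4), a.a.s. $\Gamma'(v)\subseteq N^*(v)$ for all $v\in B$.

A given neighbour lies in $N^*(v)$ with probability at most $2D_v^{-0.9}$. Two vertices $v,z$ have at most $(D_vD_z)^{1/2}$ common neighbours. We use these facts with (4) and (7) to show that a.a.s. none of the following occurs.

1. A weak $v$ has a weak vertex in $N^*(v)$. The expected number of such pairs is $O(\sum_vw_vD_v^{-0.7})=o(1)$.
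2. Two weak vertices $v,z$ have $N^*(v)\cap N^*(z)\ne\emptyset$. The expectation is $O\big((\sum_vw_vD_v^{-0.4})^2\big)=o(1)$.
3. Some $v\in B$ has two weak vertices in $N^*(v)$. The expectation is $O(\sum_vD_v^{-1.4})=o(1)$.
4. A strong $v$ has three non-weak vertices $u_1,u_2,u_3\in N^*(v)$, with $u_i\in N^*(z_i)$ for some weak $z_i$. The six edges $vu_i,z_iu_i$ are then distinct. Group the indices according to which $z_i$ coincide. A group of size $k$ contributes a factor $O(\sum_zw_z(D_vD_z)^{-0.4k})=O(D_v^{-0.4k})$. So the expectation is $O(\sum_vD_v^{-1.2})=o(1)$.

For weak $v$, let $\Gamma(v)$ consist of the first $j$ neighbours of $v$ to arrive. They lie in $N^*(v)$, and their edges lie in $G_{\tau_j}$. By items 1 and 2, these sets are disjoint and contain no weak vertex.

For strong $v$, items 3 and 4 let us choose a $K$-set $\Gamma''(v)\subseteq\Gamma'(v)$ avoiding the weak vertices and their children. By (5), a.a.s. the corresponding edges lie in $G_{\tau_1}$.

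*Heights.* Put $h=0$ outside $B$. Process the strong vertices in reverse order. Let $\Gamma(v)$ consist of $\Delta$ elements of $\Gamma''(v)$ of smallest height. For strong vertices, and afterwards for weak ones, set
$$h(v):=1+\max_{u\in\Gamma(v)}h(u).$$
Then (A1) and (A2) hold.

For $i\ge2$, a strong vertex $v$ of height at least $i$ has at least $K-\Delta+1=Q$ strong vertices of height at least $i-1$ in $\Gamma''(v)$. These sets are disjoint, so at most $|B|Q^{1-i}$ strong vertices have height at least $i$. A weak vertex of height at least $i\ge2$ has a strong child of height at least $i-1$. Hence, for every $i\ge1$, at most $2|B|Q^{2-i}$ vertices have height at least $i$. Since $Q=2\Delta^4$, summing gives (A3). ∎

### 3.3. The embedding

**Lemma 17.** *There is $K_2=K_2(W,\Delta,\lambda)$ such that the following holds for large $n$. Fix an anchoring. Suppose that $T$ is an $n$-vertex tree of maximum degree at most $\Delta$ with at least $\lambda n$ vertices of degree at most $j$. Then there is a random embedding $\psi$ of $T$ in $G$ such that every edge of $\psi(T)$ meeting $B$ is an anchoring edge, and the set $\mathcal E$ of the other edges of $\psi(T)$ satisfies*
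$$\mathbf P[S\subseteq\mathcal E]\le(K_2/n)^{|S|}\qquad\text{for all }S\subseteq E(G-B).$$

*Proof.* Partition $T$ by Fact 6 with $s=\lceil\eta n\rceil$. Some part $T_1$ contains at least $\lambda\eta n$ vertices of $T$-degree at most $j$. We have $|T_1|\le3\Delta\eta n\le c(\nu_1)|H_1|$ and $|T_1|\le\rho n$. At most $1/\eta$ edges leave $T_1$, and each component of $T-T_1$ has at least $\eta n$ vertices. Put $L':=2r+2L+2$.

*Step 1: random centres.* Process $B$ in order of nonincreasing height. For each $v$, choose $z_v$ uniformly among the vertices of $T_1$ that have $T$-degree at most $j$, are at distance more than $h(v)+r$ from $T-T_1$, and satisfy
$$\operatorname{dist}_T(z_u,z_v)>2\big(h(u)+h(v)\big)+L'\qquad\text{for all earlier }u.\tag{8}$$
By (A3), (3) and (2), condition (8) excludes at most
$$\sum_{u\in B}\Delta^{4h(u)+L'+1}\le2Q^2\Delta^{2r+2L+3}\Lambda^{-r}n\le\lambda\eta n/4$$
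vertices. By (A3), $\Delta^{h(v)}=O(n^{1/4})$, so the condition on $T-T_1$ excludes $O(n^{1/4})$ more. Thus each choice has at least $\lambda\eta n/2$ options.

*Step 2: covering $B$.* Process $B$ in the same order, following a fixed deterministic rule. If $v$ is still unused, call it a *seed* and set $\psi(z_v):=v$. Whenever a vertex of $T$ is mapped to some $u\in B$, immediately map its unembedded neighbours injectively into $\Gamma(u)$. This is possible by (A2).

By (A1), this embeds a subtree $F_v$ within distance $h(v)$ of $z_v$. The map is injective. Indeed, each vertex of $G$ has at most one parent, and the parent of a seed, if it exists, was dealt with before that seed.

Let $F$ be the union of the subtrees $F_v$ over all seeds. Then $B\subseteq\psi(F)$, and every vertex mapped into $B$ has all its neighbours in $F$. The edges inside $F$ are exactly those mapped to edges meeting $B$, and their images are anchoring edges. Moreover, for distinct seeds $u,v$,
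$$|F|\le(\Delta+1)|B|\le2\Delta\varepsilon\alpha_0n,\qquad\operatorname{dist}_T(F_u,F_v)>h(u)+h(v)+L'.\tag{9}$$

*Step 3: climbing to $H_1$.* For $i=1,\dots,r$, embed the vertices at distance $i$ from $F$. By (9), each has a unique neighbour at distance $i-1$. Map it to a uniformly random unused neighbour of that neighbour's image, within $R\setminus B_{\alpha_0\Lambda^i}$.

That image has degree more than $\alpha_0\Lambda^{i-1}n$, so it has at least $\rho\alpha_0\Lambda^{i-1}n/2$ neighbours in $R$. By (3) and (9), the number of vertices that are used or have too small a degree is at most
$$2\Delta^i|F|+\varepsilon\alpha_0\Lambda^in\le5\Delta\varepsilon\alpha_0\Lambda^in\le\rho\alpha_0\Lambda^{i-1}n/4.$$
So there are at least $\rho\alpha_0n/4$ options.

*Step 4: completing $T_1$.* The subtrees embedded so far lie in $T_1$ and are at pairwise distance at least $2L+2$. Their vertices with an unembedded neighbour are mapped into $R\setminus B_{\alpha_1}=V(H_1)$. Extend $\psi$ to $T_1$ by Lemma 11.

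*Step 5: the rest.* The set $X:=\psi(T_1)$ satisfies $B\subseteq X\subseteq\psi(F)\cup R$ and $|X|\le\rho n$. Every $v\notin B$ has at most $|F|+2\rho D_v\le D_v/2$ neighbours in $X$. By Lemma 14(b), $G-X$ is a $\nu(\alpha_0)$-expander.

Each component of $T-T_1$ hangs from a vertex whose image lies outside $B$. That image has at least $\alpha_0n/2$ neighbours in $G-X$. With these neighbourhoods as target sets, Proposition 5 completes the embedding.

*Spread of the edges.* There is a constant $K_1\ge1$ such that $v\mapsto z_v$ is $(K_1/n)$-spread and, given the centres, $\psi$ is $(K_1/n)$-spread on $V(T)\setminus F$. The centres determine $F$ and the restriction of $\psi$ to $F$.

Fix a set $S$ of $s$ edges of $G-B$. We may assume that $S$ is a forest. There are at most $4^s$ possibilities for $Y:=V(S)\cap\psi(F)$. Fix one. If $S\subseteq\mathcal E$, then no edge of $S$ lies inside $Y$.

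A *branch* is a component of $S-Y$ together with its edges to $Y$. A branch with $f$ vertices outside $Y$ and $b$ vertices in $Y$ has $f+b-1$ edges. Let $\beta\le s$ be the sum of $\max\{b-1,0\}$ over all branches.

Given the centres, there are at most $\Delta^f$ choices for the preimage of a branch with $b\ge1$, and at most $n\Delta^f$ if $b=0$. Therefore, for centres which give this set $Y$,
$$\mathbf P[S\subseteq\mathcal E\mid\text{centres}]\le(\Delta K_1)^{2s}\,n^{\beta-s}.\tag{10}$$

We recover the factor $n^{\beta}$ from Step 1. In each branch, list the vertices of $Y$ in the order of a depth-first tour and take consecutive pairs. Altogether this gives $\beta$ pairs $(y_i,y_i')$, whose distances $d_i$ in $S$ sum to at most $2s$.

Suppose that $S\subseteq\mathcal E$. Let $a_i,a_i'$ be the seeds with $y_i\in\psi(F_{a_i})$ and $y_i'\in\psi(F_{a_i'})$. Contract in $T$ each subtree $F_a$ and the preimage of each component of $S-Y$. The result is still a tree, so the incidence graph of seeds and branches is a forest, without multiple edges. It follows that the pairs $a_ia_i'$ are $\beta$ distinct edges of a forest on $B$.

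By (9), $h(a_i)+h(a_i')<d_i$. Hence
$$\operatorname{dist}_T(z_{a_i},z_{a_i'})\le2d_i\qquad(i\le\beta).\tag{11}$$
Also, $a_i$ is an ancestor of $y_i$ at most $d_i$ generations up, and likewise for $a_i'$. So the list of seeds has at most $\prod_id_i^2\le16^s$ possibilities.

Fix such a list, and suppose that its forest has $k\le\beta$ components, and thus $\beta+k$ vertices. Then (11) has probability at most
$$n^k\prod_{i\le\beta}\Delta^{2d_i+1}\cdot(K_1/n)^{\beta+k}\le\Delta^{5s}K_1^{2s}\,n^{-\beta}.$$
The event (11) depends only on the centres. Multiplying by (10) and summing over $Y$ and the lists gives
$$\mathbf P[S\subseteq\mathcal E]\le\big(64\Delta^7K_1^4/n\big)^s.\qquad∎$$

### 3.4. Finishing the proof

Expose the arrival times of the edges meeting $B$, and take the anchoring from Lemma 16. Apply Lemma 17 to $T_n$. The arrival times in $G-B$ are still unexposed.

Put $p:=K_0K_2\ln n/n$. By (1) and Theorem 8, a.a.s. $G_p$ contains a possible value of $\mathcal E$. A.a.s. the anchoring edges lie in $G_{\tau_j}$. Together these edges contain a copy of $T_n$. Hence a.a.s. $\tau(T_n)\le\max\{\tau_j,p\}$, which proves Theorem 3. ∎

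## 4. Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* Suppose that $W$ is admissible, and take $j=2$ and $\lambda=\frac12$. A.a.s. $G$ has the properties fixed in Section 3.1, and then Lemma 16 shows that it has an anchoring. Neither statement refers to a tree. So Lemma 17 embeds every $n$-vertex tree of maximum degree at most $\Delta$ in this same graph $G$.

For the converse, we show that a Hamilton path already requires admissibility. The arguments are those of [8, 11]. If $W$ is disconnected, then a.a.s. so is $G$.

Next, suppose that $g_W(\alpha)\ge c\alpha$ for some $c\in(0,1]$ and arbitrarily small $\alpha$. For such an $\alpha$, take $n=\lfloor1/(3\alpha)\rfloor$ and a set $S$ of measure $c\alpha$ on which $\deg_W\le\alpha$. A given vertex has its type in $S$ and is isolated with probability at least $2c\alpha/3$. Two given vertices both have types in $S$ with probability $(c\alpha)^2$. By the Bonferroni inequality, $G$ has an isolated vertex with probability at least $c/6-o(1)$.

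Finally, suppose that $A,A'$ form a peninsula. Let $N_A$ count the vertices with types in $A$, and $N_0$ those with types outside $A\cup A'$. Deleting the latter isolates the former, so a Hamilton path forces $N_A\le N_0+1$. The difference $N_A-N_0$ is a sum of $n$ independent, identically distributed variables with mean 0 and positive variance. By the central limit theorem, the inequality fails with probability $\frac12-o(1)$. ∎

*Proof of Corollary 4.* Suppose that $\operatorname{essinf}\deg_W=0$, and put $p:=C\ln n/n$. A.a.s. linearly many vertices have $D_v\le n/(10C)$. By (1), each of them has $q_v(p)\ge e^{-3pD_v}\ge n^{-0.3}$. Hence $\sum_vq_v(p)>\ln n\ge\omega$, so $p<p_0$. By (5), a.a.s. $\tau_1>p$. Theorem 3 now gives the first two statements of (a).

The $W$-edge-incremental process is obtained by giving each pair $uv$ an exponential clock of rate $W(x_u,x_v)$. The pairs whose clocks ring by time 1 form $\mathbb G(n,1-e^{-W})$. Since $W/2\le1-e^{-W}\le W$, this graphon is admissible, and its degrees have essential infimum 0.

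Given this graph and the types, the times of its edges are independent. An edge of rate $w\in(0,1]$ has distribution function $(1-e^{-pw})/(1-e^{-w})$, which satisfies (1). So Section 3 and the previous paragraph apply.

For (b), the same calculation with $p=\ln n/(10n)$ shows that a.a.s. $\tau_1>p$. On the other hand, a.a.s. $\delta(G)=\Omega(n)$, so Chernoff's bound gives $\tau_2=O(\ln n/n)$. Apply Theorem 3(a). ∎

## 5. Concluding remarks

### 5.1. Degrees bounded away from zero

When $\operatorname{essinf}\deg_W>0$, Corollary 4 determines $\tau(T_n)$ only up to a constant factor. The loss comes from Theorem 8, which is the only reason for the term $C\ln n/n$ in Theorem 3. Removing this term would in particular give a hitting time theorem for every bounded-degree spanning tree in the Erdős–Rényi process. We do not attempt that here.

### 5.2. All trees at the hitting time

Theorem 2 concerns all trees at once, whereas Theorem 3 concerns one tree fixed in advance. The anchoring of Lemma 16 serves all trees simultaneously, so the gap lies only in the graph $G-B$, where all degrees are linear. Suppose that $W$ is admissible and $\operatorname{essinf}\deg_W=0$. Does $G_{\tau_2}$ a.a.s. contain all spanning trees of maximum degree at most $\Delta$?
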